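\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\mcW}{{\mathcal W}}
\newcommand{\mcF}{{\mathcal F}}
\newcommand{\lD}{\underline{D}}

\begin{document}
\title[Exceptional sets for pointwise Lipschitz mappings]{On the exceptional sets for differentiability of pointwise Lipschitz mappings}
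\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duda proved that a mapping from a separable Banach space $X$ to a space with RNP is G\^ateaux differentiable wherever it is pointwise Lipschitz, except on a set from the Preiss--Zaj\'\i\v cek class $\tA$. We replace $\tA$ by a $\sigma$-ideal which is strictly smaller whenever $X$ contains $c_0$. If $X^{**}$ is separable, in particular if $X$ is reflexive, we determine the exceptional sets completely: for every $A\in\tA$ there is a Lipschitz mapping into a space with RNP which is G\^ateaux differentiable at no point of $A$. For Hilbert spaces the target can be $\ell_2$. We also prove that $\tA=\tC$ in every separable Banach space, which solves a problem of Preiss and Zaj\'\i\v cek.
\end{abstract}

\maketitle

\section{Introduction}

By Stepanoff's theorem, a function $f$ on $\R^n$ is differentiable almost everywhere on the set $S(f)$ of points at which it is pointwise Lipschitz. For mappings from a separable Banach space $X$ to a space with the Radon--Nikod\'ym property (RNP), Bongiorno~\cite{B1} proved G\^ateaux differentiability on $S(f)$ outside an Aronszajn null set. Duda~\cite[Theorem~10]{D} replaced Aronszajn null sets by the smaller class $\tA$, which Preiss and Zaj\'\i\v cek~\cite{PZ} had introduced for Lipschitz mappings. Zaj\'\i\v cek~\cite{Z2} showed that the derivative can be taken in the sense of Hadamard. Preiss~\cite{P} studied the exceptional sets by means of widths and introduced another class $\tC_0$, which is contained in $\tA$ by~\cite{B2}.

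It is natural to ask whether $\tA$ is the smallest class for which Duda's theorem holds. We show that the answer depends on $X$. In Theorem~\ref{main} we prove Hadamard differentiability outside a set from a new $\sigma$-ideal $\tB$. Every member of $\tB$ lies in a set from $\tA$, but if $X$ contains $c_0$, then some $G_\delta$ set from $\tA$ does not belong to $\tB$. This set contains a point of differentiability of every pointwise Lipschitz mapping of $X$ into any space with RNP. On the other hand, if $X^{**}$ is separable, we prove a converse to Duda's theorem: the exceptional sets are exactly the subsets of members of $\tA$ (Theorems~\ref{hilbert} and~\ref{bidual}, Corollary~\ref{char}). So in these spaces, which include all separable reflexive spaces, no smaller class is possible.

The converse rests on Proposition~\ref{width}, which says that a Borel set that is null on all curves running close to a given direction is a countable union of sets of width zero. It also gives $\tA=\tC$ in every separable Banach space (Theorem~\ref{AC}), which answers a question raised in~\cite[p.~19]{PZ} and repeated in~\cite{D}. It shows, too, that one cannot shrink $\tA$ by asking for width zero in place of nullity on curves. We do not obtain an exact description of the exceptional sets when $X^{**}$ is nonseparable. In particular, we do not know whether $\tB$ is optimal in $c_0$ or in $\ell_1$.

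The closest earlier converses are finite-dimensional. Alberti, Cs\"ornyei and Preiss~\cite{ACP} introduced widths and described the non-differentiability sets of Lipschitz maps $\R^n\to\R^n$, and Cs\"ornyei and Jones announced that these are all the Lebesgue null sets. In $\R^n$, a sharper form of Proposition~\ref{width} is an unpublished theorem of M\'ath\'e; see~\cite[Section~1]{MP} for these results. Our substitute for local compactness is Lemma~\ref{closure}. The class $\tB$ comes from applying the Fr\'echet differentiability theorem of Lindenstrauss and Preiss~\cite{LP} after a Lipschitz change of variables. That such changes need not preserve null sets is known from~\cite{LMP}.

Section~\ref{prelim} collects definitions and quoted results. Section~\ref{aux} deals with sets of width zero. Theorems~\ref{AC} and~\ref{main} are proved in Section~\ref{mainsec}, and the converse in Section~\ref{converse}.

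\section{Preliminaries}\label{prelim}

Banach spaces are real, and $X\neq\{0\}$ is always separable. We write $\lambda$ for Lebesgue measure on $\R$, $B_X$ for the closed unit ball, $d_M$ for the distance from a set $M$, and $f'(x,v)$ for the two-sided directional derivative. For $f:X\to Y$ put
\[S(f)=\Big\{x:\limsup_{y\to x}\frac{\|f(y)-f(x)\|}{\|y-x\|}<\infty\Big\}.\]
A G\^ateaux derivative is a \emph{Hadamard derivative} if the difference quotients converge uniformly on compact sets of directions. Let $N(f)$ be the set of points of $S(f)$ at which $f$ is not Hadamard differentiable.

If $u$ is locally Lipschitz on an open set, then $\lip u(x):=\inf_{r>0}\Lip(u|_{B(x,r)})$ is locally bounded there. A continuous mapping on $X$ which vanishes off an open set $G$ and has $\lip u\le L$ on $G$ is $L$-Lipschitz. Along any Lipschitz curve, its derivative is zero at almost every time at which the curve is outside $G$.

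Let $0\ne v\in X$ and $\theta>0$. A \emph{$(v,\theta)$-curve} is a map $\vp:\R\to X$ such that $s\mapsto\vp(s)-sv$ is $\theta$-Lipschitz.

\begin{definition}[\cite{PZ}]
A Borel set $B$ belongs to $\tA(v,\theta)$ if $\lambda(\vp^{-1}(B))=0$ for every $(v,\theta)$-curve $\vp$. Countable unions of such sets, with $\theta$ varying, form $\tA(v)$. A set belongs to $\tC$ if it equals $\bigcup_nB_n$ with $B_n\in\tA(v_n)$ for some sequence of nonzero vectors $v_n$. It belongs to $\tA$ if it has such a decomposition for every sequence of nonzero vectors with dense linear span.
\end{definition}

\begin{definition}[compare \cite{ACP,P}]
The \emph{width} of $E\subset X$ is
\[w_{v,\theta}(E)=\inf_{G\supset E\text{ open}}\ \sup\{\lambda(\vp^{-1}(G)):\vp\text{ is a }(v,\theta)\text{-curve}\}.\]
We say that $E$ has \emph{width zero} if $w_{v,\theta}(E)=0$ for some $v$ and $\theta$. By $\mcW(v)$ we denote the $\sigma$-ideal of all sets $\bigcup_kE_k$, where $w_{v,\theta_k}(E_k)=0$ for some $\theta_k>0$.
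\end{definition}

The classes $\tA(v)$ and $\mcW(v)$ do not change if we renorm $X$ or multiply $v$ by a nonzero number, and $\theta$ may always be decreased.

Let $\Gamma(X)$ be the Fr\'echet space of continuous maps $[0,1]^\N\to X$ with continuous partial derivatives, with the topology of uniform convergence of the map and of each partial derivative. A set is \emph{$\Gamma$-null}~\cite{LP} if it lies in a Borel set whose preimage has product measure zero for residually many members of $\Gamma(X)$.

\begin{definition}
Let $V=\R\oplus_\infty c_0$, which is isometric to $c_0$. A \emph{chart} of $X$ is a map $\Theta:V\to X$ of the form
\[\Theta(t,z)=x_0+J(t,z+\gamma(t)),\]
where $x_0\in X$, $J:V\to X$ is a bounded linear operator with dense range, and $\gamma:\R\to c_0$ is Lipschitz. A set $B\subset X$ belongs to $\tB$ if it is contained in a set from $\tA$ and $\Theta^{-1}(B)$ is $\Gamma$-null in $V$ for every chart $\Theta$.
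\end{definition}

Clearly $\tB$ is a translation invariant $\sigma$-ideal. We use the following known results.

\begin{theorem}\label{known}
Let $Y$ be a Banach space with RNP.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem~10]{D}, \cite[Theorem~3.13]{Z2})} For every $f:X\to Y$, the set $N(f)$ is contained in a set from $\tA$.
\item[(b)] \textup{(\cite{Z1})} Every set from $\tC$ is $\Gamma$-null.
\item[(c)] \textup{(\cite{MZ}; \cite{LP} for Lipschitz mappings)} Every $F:c_0\to Y$ is Fr\'echet differentiable at all points of $S(F)$ outside a $\Gamma$-null set.
\item[(d)] \textup{(\cite{HJ})} If $X^*$ is separable, there is $C$ such that every $K$-Lipschitz $u:X\to\R$ is a uniform limit of $CK$-Lipschitz functions of class $C^1$.
\end{enumerate}
\end{theorem}

Recall also that $Y$ has RNP if and only if every Lipschitz map $[0,1]\to Y$ is differentiable almost everywhere, and that $\ell_2$-sums preserve RNP; see~\cite[Chapter~5]{BL}.

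\section{Auxiliary results}\label{aux}

Until the end of the proof of Proposition~\ref{width}, we fix $v$ with $\|v\|=1$ and consider only $\theta\le1/2$. The first lemma uses the construction of Alberti, Cs\"ornyei and Preiss; compare~\cite[Section~2]{MP}.

\begin{lemma}\label{omega}
If $G$ is open and $w_{v,\theta}(G)\le\e$, then there is a $1/\theta$-Lipschitz function $\omega:X\to[0,\e]$ with $\omega'(x,v)=1$ for all $x\in G$.
\end{lemma}

\begin{proof}
Let $\omega(x)$ be the supremum of $\lambda\{s\le b:\vp(s)\in G\}-r$ over all $(v,\theta)$-curves $\vp$, $b\in\R$ and $r\ge0$ with $\vp(b)=x+rv$. Then $0\le\omega\le\e$.

Let $y\ne x$ and $\rho=\|y-x\|/\theta$. If we continue $\vp$ after time $b$ with velocity $v+(y-x)/\rho$, it reaches $y+(r+\rho)v$. Hence $\omega(y)\ge\omega(x)-\rho$.

Let $s>0$ and $[x,x+sv]\subset G$. Replacing $r$ by $r+s$ gives $\omega(x)\ge\omega(x+sv)-s$. Conversely, take $(\vp,b,r)$ admissible for $x$. If $r\ge s$, replace $r$ by $r-s$. Otherwise continue $\vp$ with velocity $v$ up to $x+sv$ and replace $r$ by $0$. In both cases we gain $s$, so $\omega(x+sv)=\omega(x)+s$.
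\end{proof}

\begin{lemma}\label{compact}
If $Q\in\tA(v,\theta)$ is compact, then $w_{v,\theta}(Q)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$ and $(v,\theta)$-curves $\vp_n$ such that the compact sets $T_n=\{s:d_Q(\vp_n(s))\le1/n\}$ have measure at least $c$. Their diameters are bounded. After shifting the parameters and passing to a subsequence, they converge in the Hausdorff metric to a compact set $T$, and $\lambda(T)\ge c$. For $s\in T$ we have $d_Q(\vp_n(s))\to0$. By the Arzel\`a--Ascoli theorem, a subsequence of $(\vp_n)$ converges on $T$ to some $\vp:T\to Q$. Extend $\vp(s)-sv$ affinely to the bounded components of $\R\setminus T$, and by constants to the other two. We get a $(v,\theta)$-curve with $\lambda(\vp^{-1}(Q))\ge c$, a contradiction.
\end{proof}

Put $\lD u(x)=\liminf_{s\to0}(u(x+sv)-u(x))/s$. Note that
\begin{equation}\label{lattice}
\lD\max(u_1,u_2)\ge\min(\lD u_1,\lD u_2),\qquad \lD\min(u_1,u_2)\ge\min(\lD u_1,\lD u_2).
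\end{equation}
We say that a property holds \emph{quasi everywhere} (q.e.) if it fails only on a set from $\mcW(v)$.

\begin{lemma}\label{closure}
Let $A\subset X$ be arbitrary, and let $u_n:X\to\R$ be uniformly bounded $L$-Lipschitz functions with $\lD u_n\ge1$ q.e.\ on $A$. Then $u=\liminf_nu_n$ satisfies $\lD u\ge1$ q.e.\ on $A$.
\end{lemma}

\begin{proof}
Since $u=\sup_m\inf_{n\ge m}u_n$, by~\eqref{lattice} it suffices to treat monotone sequences. Passing to $-u_n(-x)$ and $-A$ if necessary, we assume $u_n\downarrow u$. We may also assume that $L\ge1$ and that $\lD u_n\ge1$ everywhere on $A$.

The set $\{x\in A:\lD u(x)<1\}$ is a countable union of bounded sets $A'$ of the following kind: for some $\delta\in(0,1)$, the lower derivative of $u$ in the direction $v$ from one fixed side is less than $1-3\delta$ on $A'$. We treat the right side; the left side is symmetric. We show that $w_{v,\theta}(A')=0$ for $\theta=\delta/(8L)$.

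Let $G\supset A'$ be bounded and open. We first construct an $8L$-Lipschitz function $g$ which vanishes off $G$ and satisfies
\begin{equation}\label{steep}
\limsup_{s\to0+}\frac{g(x+sv)-g(x)}s>2\delta\qquad(x\in A').
\end{equation}
The formula $q(x)=\min_{s\in\R}(6L\|x-sv\|+\delta|s|)$ defines a norm with $\delta\|x\|\le q(x)\le6L\|x\|$ and $q(v)\le\delta$. Choose $a_i\in G$ and $r_i>0$, $i\in\N$, so that the sets $\{x:q(x-a_i)<r_i\}$ cover $G$ and $B_i:=\{x:q(x-a_i)\le4r_i\}\subset G$. Let $\eta_i=\min(r_i/2,1/i)$. The functions $h_n=u_n-u\ge0$ are $2L$-Lipschitz and tend to $0$ uniformly on compact sets. So there is $n_i\ge i$ with $h_{n_i}(a_i+sv)\le\eta_i$ for $|s|\le4r_i/\delta$. Each point of $B_i$ is within $4r_i/(6L)$ of this segment, hence $h_{n_i}\le\eta_i+4r_i/3$ on $B_i$. Therefore the $8L$-Lipschitz function
\[k_i(x)=h_{n_i}(x)+\eta_i-(q(x-a_i)-r_i)^+\]
is at most $r_i+4r_i/3-3r_i<0$ on the boundary of $B_i$. Let $g_i=k_i^+$ on $B_i$ and $g_i=0$ elsewhere, and put $g=\sup_ig_i$.

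For every $x$ we have $g_i(x)\le h_{n_i}(x)+\eta_i\to0$. Thus $g$ is finite and $8L$-Lipschitz, and it vanishes off $G$. On $G$ we have $g>0$. Hence for $x\in G$ the set $I=\{i:g_i(x)=g(x)\}$ is finite and nonempty, and $\sup_{i\notin I}g_i(x)<g(x)$. It follows that near $x$
\[g+u=\max_{i\in I}\big(u_{n_i}+\eta_i-(q(\cdot-a_i)-r_i)^+\big).\]
By~\eqref{lattice}, $\lD(g+u)\ge1-\delta$ on $A'$, and~\eqref{steep} follows.

Let $G'$ be the set of $x$ for which there is $s>0$ with $2s<d_{X\setminus G}(x)$ and $g(x+sv)-g(x)>2\delta s$. It is open and contains $A'$. For a $(v,\theta)$-curve $\vp$ put
\[F(a)=g(\vp(a))+16L\,\lambda\{b\le a:\vp(b)\in G\}.\]
The function $g\circ\vp$ is $16L$-Lipschitz and vanishes off the bounded set $\vp^{-1}(G)$. So $F$ is nondecreasing, with total increase $16L\lambda(\vp^{-1}(G))$. If $\vp(a)\in G'$ and $s$ is as above, then $\vp([a,a+s])\subset G$ and
\[F(a+s)-F(a)>2\delta s-8L\theta s+16Ls=(16L+\delta)s.\]
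By Riesz's rising sun lemma, $(16L+\delta)\lambda(\vp^{-1}(G'))\le16L\lambda(\vp^{-1}(G))$. Taking the supremum over $\vp$ and then the infimum over $G$, we get $(16L+\delta)w_{v,\theta}(A')\le16Lw_{v,\theta}(A')$. Since $A'$ is bounded, its width is finite, and so it is zero.
\end{proof}

\begin{proposition}\label{width}
$\tA(v)\subset\mcW(v)$.
\end{proposition}

\begin{proof}
Let $\emptyset\ne B\in\tA(v,\theta)$ and $\e>0$. Let $\mathcal H$ be the family of all $A\subset X$ for which there is a $1/\theta$-Lipschitz $u:X\to[0,\e]$ with $\lD u\ge1$ q.e.\ on $A$. It is closed under taking subsets. It is also closed under unions of increasing sequences: if $u_n$ serves for $A_n$, then $\liminf u_n$ serves for every $A_k$ by Lemma~\ref{closure}.

We show that $B\in\mathcal H$ by Choquet's capacitability argument. Write $B=\pi(\N^\N)$ with $\pi$ continuous. If $B\notin\mathcal H$, we can choose $n_1,n_2,\dots$ successively so that
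\[A_k=\pi\{\sigma:\sigma_i\le n_i\text{ for }i\le k\}\notin\mathcal H\qquad(k\in\N).\]
The set $Q=\pi\{\sigma:\sigma_i\le n_i\text{ for all }i\}$ is a compact subset of $B$. By Lemmas~\ref{compact} and~\ref{omega}, some open $U\supset Q$ belongs to $\mathcal H$. By a diagonal argument $U$ contains some $A_k$, which is a contradiction.

So there are $1/\theta$-Lipschitz $u_n:X\to[0,1/n]$ with $\lD u_n\ge1$ q.e.\ on $B$. By Lemma~\ref{closure} the zero function has the same property, which means that $B\in\mcW(v)$.
\end{proof}

In the next lemma the word \emph{smooth} may have either of two meanings:
\begin{enumerate}
\item[(S1)] a decomposition $v=v_1+\dots+v_k$ is given, and the derivatives in the directions $v_i$ exist and are locally Lipschitz;
\item[(S2)] $X^*$ is separable, and the function is of class $C^1$.
\end{enumerate}

\begin{lemma}\label{smooth}
Let $w_{v,\theta}(E)=0$. There is $L\ge1$ with the following property. For every open $G\supset E$ and every locally bounded $\Lambda:G\to[1,\infty)$ there are an open set $H$ with $E\subset H\subset G$ and an $L$-Lipschitz $g:X\to\R$ such that
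\begin{enumerate}
\item[(i)] $g=0$ off $G$, and $\Lambda|g|\le1$ on $G$;
\item[(ii)] $g$ is smooth on $H$, and $g'(x,v)\ge1$ for $x\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling we may assume $\|v\|=1$ and $\theta\le1/2$. Put $T_{y,r}u(x)=\frac1r\int_0^ru(x+sy)\,ds$. There is $C$ such that every $K$-Lipschitz $u$ is a uniform limit of smooth $CK$-Lipschitz functions. For (S1) take $T_{v_1,r}\cdots T_{v_k,r}u$; for (S2) use Theorem~\ref{known}(d). Consequently, each open cover of an open set has a subordinate partition of unity which is countable, locally finite in that set, and formed by smooth Lipschitz functions on $X$. (Take $b_j\prod_{i<j}(1-b_i)$, where $b_j:X\to[0,1]$ is smooth and Lipschitz, equals $1$ on a small ball and vanishes off the doubled ball.)

Let $(\psi_j)$ be such a partition on $G$, with $\Lambda$ bounded on each $\supp\psi_j$. By Lemma~\ref{omega} there are $1/\theta$-Lipschitz $\omega_j:X\to[0,\e_j]$ with $\omega_j'(\cdot,v)=1$ on open sets $H_j\supset E$. The set $H=G\setminus\bigcup_j(\supp\psi_j\setminus H_j)$ is open and contains $E$. If the $\e_j$ are small enough, then $u=\sum_j\psi_j\omega_j$ is $K$-Lipschitz with $K=1/\theta+1$, $\Lambda|u|\le1/4$ on $G$, and $u'(\cdot,v)\ge3/4$ on $H$.

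Next let $(\chi_j)$ be such a partition on $H$, each support having positive distance from $X\setminus H$. Let $u_j=T_{v,r_j}\tilde u_j$, where $r_j$ is small and $\tilde u_j$ is a smooth $CK$-Lipschitz function with $|\tilde u_j-u|\le r_j/24$. Then $u_j$ is smooth and $CK$-Lipschitz, $|u_j-u|\le(K+1)r_j$, and
\[u_j'(x,v)=\frac{\tilde u_j(x+r_jv)-\tilde u_j(x)}{r_j}\ge\frac23\qquad(x\in\supp\chi_j).\]
Put $g=2u+2\sum_j\chi_j(u_j-u)$, so that $g=2\sum_j\chi_ju_j$ on $H$. If the $r_j$ are small enough, then $g$ satisfies (i) and (ii) and is $L$-Lipschitz with $L=2(C+2)K+1$.
\end{proof}

The last lemma is in the spirit of the inclusion $\tC_0\subset\tA$ from~\cite{B2}.

\begin{lemma}\label{split}
Let $w_{v,\theta}(E)=0$ and $v=v_1+\dots+v_k$ with all $v_i\ne0$. Then $E\subset E_1\cup\dots\cup E_k$ for some $E_i\in\tA(v_i)$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{smooth} in the case (S1). Choose $\kappa>0$ so that $\kappa L(\|v_i\|+1)\le1/2$ for all $i$, and so that $\prod_i(1+\kappa b_i)\ge1+\kappa/2$ whenever $\sum_ib_i\ge1$ and $|b_i|\le L\|v_i\|$. Put $G_0=X$ and $M^i_0=1$. Suppose we have bounded positive locally Lipschitz functions $M^i_{n-1}$ on an open set $G_{n-1}\supset E$. Apply Lemma~\ref{smooth} to $G_{n-1}$ and $\Lambda=1+\sum_i(M^i_{n-1}+\lip M^i_{n-1})$ to get $g_n$ and $G_n:=H$, and put
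\[M^i_n=M^i_{n-1}\cdot(1+\kappa g_n'(\cdot,v_i))\quad\text{on }G_n.\]
Let $\beta=(1+\kappa/2)^{1/k}$. Since $\sum_ig_n'(\cdot,v_i)\ge1$, we have $\prod_iM_n^i\ge\beta^{kn}$ on $G_n$. So $E$ is covered by the Borel sets
\[E_i=\Big\{x\in\bigcap_nG_n:M^i_n(x)\ge\beta^n\text{ for infinitely many }n\Big\}.\]

Choose $\e\in(0,1)$ with $\alpha:=1+\kappa L\e<\beta$. Fix $i$, a $(v_i,\e)$-curve $\vp$ and a compact interval $I$. Put $I_n=I\cap\vp^{-1}(G_n)$ and $m_n=\int_{I_n}M^i_n\circ\vp$. Almost everywhere on $I_n$ we have $1+\kappa g_n'(\vp,v_i)\le\alpha+\kappa(g_n\circ\vp)'$, and the right side is nonnegative a.e.\ on $\R$. Hence
\[m_n\le\alpha m_{n-1}+\kappa\int_{I_{n-1}}(M^i_{n-1}\circ\vp)(g_n\circ\vp)'.\]
The function $P=(M^i_{n-1}g_n)\circ\vp$, extended by zero, is Lipschitz, and $|P|\le1$. By the choice of $\Lambda$, the last integrand is at most $P'+\Lip(\vp)$. So the integral is at most $2+\Lip(\vp)\lambda(I)$. Thus $m_n=O(\alpha^n)$ and $\sum_n\beta^{-n}m_n<\infty$. By the Borel--Cantelli lemma, $I\cap\vp^{-1}(E_i)$ is null. Hence $E_i\in\tA(v_i,\e)$.
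\end{proof}

\section{Main theorems}\label{mainsec}

\begin{theorem}\label{AC}
In every separable Banach space $\tA=\tC$. A Borel set belongs to this class if and only if it is a countable union of sets of width zero.
\end{theorem}

\begin{proof}
Clearly $\tA\subset\tC$, and by Proposition~\ref{width} each set from $\tC$ is a countable union of sets of width zero. Conversely, let $w_{v,\theta}(E)=0$, and let nonzero vectors $v_n$ have dense linear span. Choose $u=\sum_{i\le k}a_iv_i\neq0$ with $\|u-v\|\le\theta/2$. Every $(u,\theta/2)$-curve is a $(v,\theta)$-curve, so $w_{u,\theta/2}(E)=0$. By Lemma~\ref{split}, applied to the nonzero terms $a_iv_i$, the set $E$ is covered by sets from the classes $\tA(v_i)$. These classes are closed under countable unions and Borel subsets. So a Borel set which is a countable union of such sets $E$ belongs to $\tA$.
\end{proof}

In particular, $\tC$ can be replaced by $\tA$ in the results on cone monotone functions in \cite[Theorem~15 and Corollary~17]{D}; for these functions see also~\cite{P}.

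\begin{theorem}\label{main}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[(i)] If $Y$ has RNP and $f:X\to Y$ is any mapping, then $f$ is Hadamard differentiable at all points of $S(f)$ outside a set from $\tB$.
\item[(ii)] If $X$ contains an isomorphic copy of $c_0$, then there is a $G_\delta$ set $E\in\tA$ with $E\notin\tB$. In particular, every $f$ as in \textup{(i)} with $E\subset S(f)$ is Hadamard differentiable at some point of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{known}(a), it suffices to show that $\Theta^{-1}(N(f))$ is $\Gamma$-null for each chart $\Theta(t,z)=x_0+J(t,z+\gamma(t))$.

The mapping $F=f\circ\Theta$ is pointwise Lipschitz on $\Theta^{-1}(S(f))$. All coordinates of $\gamma$ are differentiable outside a Borel null set $T\subset\R$, and $T\times c_0\in\tA((1,0),1/2)$. By Theorem~\ref{known}(b) and (c), at all $(t,z)\in\Theta^{-1}(S(f))$ outside a $\Gamma$-null set we have $t\notin T$ and $F$ has a Fr\'echet derivative, say $(a,y)\mapsto ay_0+Uy$. Fix such a point and put $x=\Theta(t,z)$.

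The space $Y$ does not contain $c_0$. So by the Bessaga--Pe\l czy\'nski theorem $\|U-UP_k\|\to0$, where $P_k$ are the basis projections of $c_0$. Each $UP_k\gamma$ is differentiable at $t$ and $\gamma$ is Lipschitz, so $U\gamma$ is differentiable at $t$. For $(a,y)\in V$ we get
\begin{align*}
f(x+sJ(a,y))&=F\big(t+sa,\ z+sy-\gamma(t+sa)+\gamma(t)\big)\\
&=f(x)+s\big(ay_0+Uy-a(U\gamma)'(t)\big)+o(s).
\end{align*}
Thus $f'(x,h)$ exists for $h\in JV$ and is linear in $h$.

We pass to all directions with the help of distance functions, as in~\cite{B1,D}. Let
\[C_n=\{y:\|f(y+h)-f(y)\|\le n\|h\|\text{ whenever }\|h\|<1/n\},\]
so that $S(f)=\bigcup_nC_n$. The above applies also to the functions $d_{C_n}$ with $C_n\neq\emptyset$. Discarding another $\Gamma$-null set, we may assume that they all have derivatives at $x$ in the directions from $JV$. Take $n$ with $x\in C_n$. Then $f'(x,\cdot)$ extends from $JV$ to an operator $A:X\to Y$ with $\|A\|\le n$.

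Let $h\in JV$. Since $d_{C_n}$ has a minimum at $x$, there are $y_s\in C_n$ with $\|y_s-x-sh\|=o(s)$. Comparing $f(x+sh)$ and $f(x+sh')$ with $f(y_s)$, we obtain
\[\|f(x+sh')-f(x)-sAh'\|\le2n\e|s|+o(s)\quad\text{uniformly for }\|h'-h\|\le\e.\]
As $JV$ is dense, for each $\e>0$ every compact set is covered by finitely many such balls. So $A$ is the Hadamard derivative of $f$ at $x$.

(ii) By Sobczyk's theorem we may assume that $X=X_0\oplus_\infty\R\oplus_\infty c_0$. Let $\rho_n(t)$ be the distance from $t$ to $\frac1n\mathbb Z$, and consider the $G_\delta$ set
\[E=\{(x,t,y)\in X:|y_n-\rho_n(t)|<2^{-n}\text{ for infinitely many }n\}.\]
Let $v=(0,1,0)$, let $s\mapsto(x(s),t(s),y(s))$ be a $(v,1/3)$-curve, and let $R\in\N$. The set $\{s:|t(s)|\le R\}$ is a union of $4nR$ intervals, on each of which $y_n(s)-\rho_n(t(s))$ is monotone with slope at least $1/3$ in absolute value. So $|y_n(s)-\rho_n(t(s))|<2^{-n}$ holds on a subset of measure at most $24nR2^{-n}$. By the Borel--Cantelli lemma $E\in\tA(v,1/3)$, and by Theorem~\ref{AC}, $E\in\tA$.

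Choose $x_n\in X_0$ with dense linear span and $\sum\|x_n\|<\infty$. Put
\[J(t,z)=\Big(\sum_nz_{2n}x_n,\ t,\ (z_{2n-1})_n\Big),\qquad\gamma(t)=(\rho_1(t),0,\rho_2(t),0,\dots).\]
Together with $x_0=0$ they define a chart $\Theta$, and
\[\Theta^{-1}(E)=\{(t,z):|z_{2n-1}|<2^{-n}\text{ for infinitely many }n\}.\]
Let $\mathcal U_m$ consist of those members of $\Gamma(V)$ for which, for some $n\ge m$, the coordinate $z_{2n-1}$ has supremum norm less than $2^{-n}$. This set is open. It is also dense, because a member of $\Gamma(V)$ and its partial derivatives have compact ranges, so it is the limit of its truncations to finitely many coordinates. Every member of the residual set $\bigcap_m\mathcal U_m$ takes all its values in $\Theta^{-1}(E)$. Hence $\Theta^{-1}(E)$ is not $\Gamma$-null, and $E\notin\tB$.
\end{proof}

\section{Spaces with separable bidual}\label{converse}

We begin with Hilbert spaces. The construction perturbs a mapping repeatedly in a normal direction, an idea which goes back to Nash~\cite{N}.

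\begin{theorem}\label{hilbert}
Let $X$ be a separable Hilbert space and $w_{v,\theta}(E)=0$. Then there is a Lipschitz $f:X\to\ell_2$ such that $f'(x,v)$ exists for no $x\in E$.
\end{theorem}

\begin{proof}
Assume $\|v\|=1$ and take $L$ from Lemma~\ref{smooth} in the case (S2). We map into the Hilbert space $Y=X\oplus_2\R e$, where $\|e\|=1$. For $d\in X$, the operator $A(d):h+se\mapsto\langle d,h\rangle e-sd$ on $Y$ is skew-adjoint and has norm $\|d\|$.

We construct decreasing open sets $G_n\supset E$, norm continuous maps $U_n$ from $G_n$ to the orthogonal group of $Y$, and maps $f_n:X\to Y$ of class $C^1$ on $G_n$. Start with $G_0=X$, $U_0=\mathrm{Id}$ and $f_0=0$. Once $f_m$ is known for some $m\ge1$, let $r_m(x)$ be the supremum of those $r\in[0,1/m]$ for which the open ball $B(x,r)$ lies in $G_m$ and $f_m'$ has oscillation at most $1/m$ on it. The function $r_m$ is $1$-Lipschitz, and positive on $G_m$.

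In the $n$-th step, use a partition of unity to find a $C^1$ map $\nu_n:G_{n-1}\to Y$ with $\|\nu_n-U_{n-1}e\|\le1/n$. Apply Lemma~\ref{smooth} to $G_{n-1}$ and $\Lambda=2^n(1+\|\nu_n'\|+\sum_{1\le m<n}1/r_m)$ to get $g_n$ and $G_n$. Put
\[f_n=f_{n-1}+\tfrac1ng_n\nu_n,\qquad U_n=U_{n-1}\exp\big(\tfrac1nA(\nabla g_n)\big).\]
Here $g_n\nu_n$ is extended by zero off $G_{n-1}$, and is $(2L+1)$-Lipschitz. Uniformly on $G_n$ and for $h\in B_X$,
\begin{equation}\label{nash}
(f_n-f_{n-1})'h=\tfrac1n\langle\nabla g_n,h\rangle U_{n-1}e+O(n^{-2})=(U_n-U_{n-1})h+O(n^{-2}).
\end{equation}
Summing, we get $\|f_n'\|\le C$ on $G_n$ with $C$ independent of $n$. If $m<n$, then on any line $f_n$ and $f_{m+1}$ have the same derivative at almost all points of $G_m\setminus G_{m+1}$. So every $f_n$ is $(C+2L+1)$-Lipschitz, and so is $f=\lim f_n$.

Let $x\in E$ and $s_n=r_n(x)/2$. Since $\|f-f_n\|\le2^{1-n}r_n$, we have
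\[\frac{f(x+s_nv)-f(x)}{s_n}-f_n'(x)v\to0.\]
If $f'(x,v)$ existed, then by~\eqref{nash} the series $\sum_n\frac1ng_n'(x,v)U_{n-1}(x)e$ would converge. For large $m$ choose $m'$ with $\frac1{4L}\le\sum_{m<n\le m'}\frac1n\le\frac1{2L}$. As $\|U_n-U_{n-1}\|\le L/n$, we have $\langle U_{n-1}(x)e,U_m(x)e\rangle\ge1/2$ for $m<n\le m'$. Since $g_n'(x,v)\ge1$, this block of the series has norm at least $1/(8L)$, a contradiction.
\end{proof}

In general we build the target from the set. We first map into a variant of Rosenthal's stopping time space, and then use the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski~\cite{DFJP}.

\begin{theorem}\label{bidual}
Let $X^{**}$ be separable and $w_{v,\theta}(E)=0$. Then there are a separable Banach space $Y$ with RNP and a Lipschitz mapping $X\to Y$ which has a derivative in the direction $v$ at no point of $E$.
\end{theorem}

\begin{proof}
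\emph{Step 1: a system of intervals.} For $0\le j<k$ put $M_{k,j}=2^{k+j}\prod_{i<j}M_{k,i}$. Split $\N$ into consecutive intervals $J_1,J_2,\dots$ with $|J_k|=\prod_{j<k}M_{k,j}$; these have \emph{depth} $0$. Split each interval $I\subset J_k$ of depth $j<k$ into $M_I:=M_{k,j}$ intervals of equal length, called its \emph{children}; these have depth $j+1$. The letter $I$ will range over all intervals so obtained, and $a(I):=\min I-1$. Limits in $I$ are taken as $a(I)\to\infty$. At most $a+2$ intervals have $a(I)=a$. Therefore
\begin{equation}\label{sums}
\sum_I2^{-a(I)}<\infty,\qquad\sum_{I\text{ with children}}\frac1{M_I}=\sum_k\sum_{j<k}2^{-k-j}<\infty.
\end{equation}
For a sequence $(\xi_n)$ of numbers or functions, put $\xi_I=2^{-\operatorname{depth}(I)}|I|^{-1}\sum_{n\in I}\xi_n$. If $I$ has children, then $\xi_I$ is twice the average of $\xi_{I'}$ over its children $I'$.

\emph{Step 2: the mapping.} Take $L$ from Lemma~\ref{smooth} in the case (S2). We construct decreasing open sets $G_n\supset E$ and locally Lipschitz maps $\Psi_n$ from $G_n$ to the probability vectors in $\ell_1(\N^n)$. Start with $G_0=X$ and $\Psi_0=1$. In the $n$-th step apply Lemma~\ref{smooth} to $G_{n-1}$ and $\Lambda=2^n(1+\sum_{m<n}\lip\Psi_m)$ to get $g_n$ and $G_n$. Choose a locally finite Lipschitz partition of unity $(\psi_{n,j})_{j\in\N}$ on $G_n$ and functionals $d_{n,j}\in LB_{X^*}$ such that $\|g_n'(x)-d_{n,j}\|\le1/n$ whenever $\psi_{n,j}(x)>0$. Put $\Psi_n(x)(\tau)=\prod_{m\le n}\psi_{m,\tau_m}(x)$.

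Let $f_I=g_I\Psi_{a(I)}$ on $G_{a(I)}$ and $f_I=0$ elsewhere. The function $g_I$ vanishes off $G_{a(I)}$, and on this set
\begin{equation}\label{small}
|g_I|\,(1+\lip\Psi_{a(I)})\le2^{-a(I)}.
\end{equation}
So $f_I$ is Lipschitz. We regard $f=(f_I)_I$ as a map into $\R^T$, where $T=\{(I,\tau):\tau\in\N^{a(I)}\}$.

\emph{Step 3: the target.} Let $\Sigma=(\N\cup\{\infty\})^\N$, a compact metrizable space. A \emph{test} is a finitely supported $\alpha:T\to\R$. For $\sigma\in\Sigma$ put $\alpha_I(\sigma)=\alpha(I,(\sigma_1,\dots,\sigma_{a(I)}))$, read as $0$ if one of these entries is $\infty$. Let $|\alpha|=\sup_\sigma\sum_I|\alpha_I(\sigma)|$. We call $\alpha$ an \emph{$N$-test} if $\alpha_I=0$ whenever $a(I)<N$. For $z=(z_I)_I\in\R^T$, let $\|z\|_{(N)}$ be the supremum of $\langle z,\alpha\rangle$ over the $N$-tests with $|\alpha|\le1$. Then
\begin{equation}\label{tails}
\sup_{a(I)\ge N}\|z_I\|_{\ell_1}\le\|z\|_{(N)}\le\sum_{a(I)\ge N}\|z_I\|_{\ell_1}.
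\end{equation}
Let $Z=\{z:\|z\|_{(0)}<\infty,\ \lim_N\|z\|_{(N)}=0\}$, with the norm $\|\cdot\|_{(0)}$. It is a Banach space in which the finitely supported vectors are dense. By~\eqref{sums}, \eqref{small} and~\eqref{tails}, $f$ maps into $Z$.

Suppose that $z=f'(x,v)$ exists in $Z$ for some $x\in E$. The coordinates of $f_{J_k}$ add up to $g_{J_k}$, so $\|z_{J_k}\|_{\ell_1}\ge g_{J_k}'(x,v)\ge1$ for every $k$. By~\eqref{tails} this contradicts $z\in Z$. So it suffices to find a separable space $Y$ with RNP, continuously included in $Z$, such that $f-f(0)$ is Lipschitz into $Y$.

Give $B_{X^{**}}$ the weak$^*$ topology. Let $\Omega$ be the compact metrizable set of all $(\sigma,h,\xi)\in\Sigma\times B_{X^{**}}\times[-L,L]^\N$ such that
\begin{equation}\label{model}
|\xi_n-h(d_{n,\sigma_n})|\le1/n\quad\text{whenever }\sigma_n<\infty.
\end{equation}
For a test $\alpha$ define $R\alpha\in C(\Omega)$ and $p(\alpha)$ by
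\[R\alpha(\sigma,h,\xi)=\sum_I\alpha_I(\sigma)\xi_I,\qquad p(\alpha)=\|R\alpha\|_\infty+\sum_I2^{-a(I)}\|\alpha_I\|_\infty.\]
Then $p(\alpha)\le C|\alpha|$ for a constant $C$.

We claim that $\langle f,\alpha\rangle$ is $p(\alpha)$-Lipschitz. Consider a line with unit direction $h$. At almost every point $y$ of the line, all $g_n$ and all coordinates of $f$ are differentiable in the direction $h$, and the coordinates of $f_I$ have derivative zero if $y\notin G_{a(I)}$. Put $\xi_n=g_n'(y,h)$. Choose the $\sigma_n$ independently at random, with distribution $(\psi_{n,j}(y))_j$ if $y\in G_n$, and with $\sigma_n=\infty$ otherwise. Then $(\sigma,h,\xi)\in\Omega$ almost surely. By the product rule and~\eqref{small}, $\langle f,\alpha\rangle'(y,h)$ differs from the mean of $R\alpha(\sigma,h,\xi)$ by at most $\sum_I2^{-a(I)}\|\alpha_I\|_\infty$. This proves the claim.

Thus all quotients $(f(x)-f(y))/\|x-y\|$ lie in the bounded convex symmetric set
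\[W=\{z\in Z:\langle z,\alpha\rangle\le p(\alpha)\text{ for all tests }\alpha\}.\]
Let $q_m$ be the Minkowski functional of $2^mW+2^{-m}B_Z$, an equivalent norm on $Z$, and put
\[Y=\Big\{z\in Z:\|z\|_Y:=\sum_{m\ge1}q_m(z)<\infty\Big\}.\]
As a closed subspace of the $\ell_1$-sum of the spaces $(Z,q_m)$, this is a separable Banach space. Since $W\subset B_Y$, the map $f-f(0):X\to Y$ is $1$-Lipschitz.

\emph{Step 4: reduction of RNP to an estimate of tails.} Let $\gamma:[0,1]\to Y$ be $1$-Lipschitz. Its coordinatewise derivative $z(t)\in\R^T$ exists for almost every $t$, and for all $m$ and all tests $\alpha$
\begin{equation}\label{dual}
\langle z(t),\alpha\rangle\le2^mp(\alpha)+2^{-m}|\alpha|.
\end{equation}
In particular $\|z(t)\|_{(0)}$ is bounded. We will prove that
\begin{equation}\label{goal}
\lim_{N\to\infty}\int_0^1\|z(t)\|_{(N)}\,dt=0.
\end{equation}
This will finish the proof. Indeed, \eqref{goal} gives $z(t)\in Z$ a.e. The countably many coordinates separate the points of the separable space $Z$, so they generate its Borel sets. Hence $z$ is Bochner integrable in $Z$, with indefinite integral $\gamma-\gamma(0)$, and $\gamma'=z$ a.e.\ in $Z$. By Fatou's lemma $\|z(t)\|_Y\le1$ a.e. The same argument, now in $Y$, shows that $\gamma$ is differentiable a.e.\ in $Y$. So $Y$ has RNP.

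\emph{Step 5: a representing measure.} Fix $m$, put $\e=2^{-m}$, and choose $N_0$ with $2^m\sum_{a(I)\ge N_0}2^{-a(I)}\le\e$. Using binary digits, identify $[0,1]$ as a measure space with $\Delta=\{0,1\}^\N$. Let $\mathcal V$ be the space of maps $\alpha$ from $\Delta$ to the $N_0$-tests which depend on finitely many digits. Put $|\alpha|_\infty=\max_t|\alpha(t)|$ and $\ell(\alpha)=\int\langle z(t),\alpha(t)\rangle\,dt$. By~\eqref{dual},
\[\ell(\alpha)\le2^m\|R\alpha\|_{C(\Delta\times\Omega)}+2\e|\alpha|_\infty.\]
Apply the Hahn--Banach theorem to the subspace $\{(R\alpha,\alpha)\}$ of $C(\Delta\times\Omega)\oplus\mathcal V$. We get a finite signed measure $\nu$ on $\Delta\times\Omega$ with $|\ell(\alpha)-\int R\alpha\,d\nu|\le2\e|\alpha|_\infty$. The map $(\sigma,h,\xi)\mapsto(\sigma,-h,-\xi)$ preserves $\Omega$ and changes the sign of $R\alpha$, so we may take $\nu\ge0$.

Since $X^{**}$ is separable, the coordinate $h$ is Bochner measurable. Let $\mu$ be the marginal of $\nu$ on $\Delta\times\Sigma$. From now on, $h$ and $\xi_n$ denote the conditional expectations of the coordinates given $(t,\sigma)$. They satisfy $\|h\|\le1$, $|\xi_n|\le L$ and~\eqref{model} $\mu$-almost everywhere, and
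\begin{equation}\label{rep}
\Big|\ell(\alpha)-\int\sum_I\alpha(t)_I(\sigma)\,\xi_I\,d\mu\Big|\le2\e|\alpha|_\infty\qquad(\alpha\in\mathcal V).
\end{equation}
Put $F_n=\{\sigma_1,\dots,\sigma_n<\infty\}$ and $F=\bigcap_nF_n$.

Fix $\eta>0$. By martingale convergence, there are $k$ and a $B_{X^{**}}$-valued function $h_0$ of $t_1,\dots,t_k,\sigma_1,\dots,\sigma_k$ with $\int\|h-h_0\|\,d\mu<\eta$. Let $\mcF_n$ be the $\sigma$-algebra generated by $t_1,\dots,t_k,\sigma_1,\dots,\sigma_n$, and let $\mcF_\infty$ be generated by all $\mcF_n$. Write $\E_n$ for the conditional expectation given $\mcF_n$ with respect to $\mu$. For finite $n$ we take it to be zero on the null atoms of $\mcF_n$.

\emph{Step 6: a stopping time.} Let $D_I=1_{F_{a(I)}}\E_{a(I)}\xi_I$ and $D=\limsup_I|D_I|$. We show that
\begin{equation}\label{drift}
\int D\,d\mu\le2\e.
\end{equation}
Enumerate the intervals so that $a(I)$ is nondecreasing, and let $N\ge N_0$ and $\delta>0$. Let $S_I\in\mcF_{a(I)}$ be the set on which $I$ is the first interval with $a(I)\ge N$ and $|D_I|>\E_{a(I)}D-\delta$. These sets are disjoint. Since $\E_nD\to D$ a.e., they cover almost all of $\Delta\times\Sigma$.

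The functions $1_{S_I}\operatorname{sign}D_I$, restricted to any finite subset of $T$, define an element $\alpha\in\mathcal V$ with $|\alpha|_\infty\le1$. It depends only on the first $k$ digits, and its values are $N$-tests. Exhausting $T$ by finite sets, we get from~\eqref{rep}
\[\int D\,d\mu-\delta\|\mu\|\le\sum_I\int_{S_I}|D_I|\,d\mu\le2\e+\sum_{j=1}^{2^k}\big\|\gamma(j2^{-k})-\gamma((j-1)2^{-k})\big\|_{(N)}.\]
As $\gamma$ takes values in $Z$, the last sum tends to $0$ when $N\to\infty$. This proves~\eqref{drift}.

\emph{Step 7: a law of large numbers.} Let $\zeta_n=h_0(d_{n,\sigma_n})$ if $\sigma_n<\infty$, and $\zeta_n=0$ otherwise. Then $|\zeta_n|\le L$, and $\zeta_n$ is $\mcF_n$-measurable for $n\ge k$. By~\eqref{model},
\begin{equation}\label{close}
|\xi_n-\zeta_n|\le b+1/n,\qquad\text{where }b=L\|h-h_0\|+2L(1-1_F).
\end{equation}
Suppose that $I$ has children and $a(I)\ge k$. As $I'$ runs over the children, the functions $\zeta_{I'}-\E_{a(I')}\zeta_{I'}$ are martingale differences bounded by $2L$. So their average $r_I$ satisfies $\int r_I^2\,d\mu\le4L^2\|\mu\|/M_I$, and $r_I\to0$ a.e.\ by~\eqref{sums}. If $I\subset J_j$ has no children, then $|\zeta_I|\le2^{-j}L$. By the last sentence of Step~1 we conclude that
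\[\limsup_I|\zeta_I|\le2\limsup_I|\E_{a(I)}\zeta_I|\quad\text{a.e.}\]
Together with~\eqref{close} and $\E_nb\to\E_\infty b$, this gives $\limsup_I|\xi_I|\le b+2D+2\E_\infty b$ a.e.\ on $F$. Now $F\in\mcF_\infty$ and $\int_Fb\,d\mu\le L\eta$, so~\eqref{drift} yields $\int_F\limsup_I|\xi_I|\,d\mu\le4\e+3L\eta$. The left side does not depend on $\eta$, so it is at most $4\e$.

Finally, let $N\ge N_0$. The seminorm $\|\cdot\|_{(N)}$ is a supremum over countably many tests. Hence $\int\|z(t)\|_{(N)}\,dt$ is the supremum of $\ell(\alpha)$ over those $\alpha\in\mathcal V$ with $|\alpha|_\infty\le1$ whose values are $N$-tests. By~\eqref{rep},
\[\int_0^1\|z(t)\|_{(N)}\,dt\le2\e+\int\sup_{a(I)\ge N}1_{F_{a(I)}}|\xi_I|\,d\mu.\]
As $N\to\infty$, the right side tends to $2\e+\int_F\limsup_I|\xi_I|\,d\mu\le6\e$. Since $\e=2^{-m}$ with $m$ arbitrary, \eqref{goal} follows.
\end{proof}

\begin{corollary}\label{char}
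Let $X$ be a Banach space with $X^{**}$ separable. For $E\subset X$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some Lipschitz mapping of $X$ into a space with RNP is G\^ateaux differentiable at no point of $E$.
\item[(ii)] $E\subset N(f)$ for some mapping $f$ of $X$ into a space with RNP.
\item[(iii)] $E\in\tB$.
\item[(iv)] $E$ is contained in a set from $\tA$.
\item[(v)] $E$ is a countable union of sets of width zero.
\end{enumerate}
If $X$ is a Hilbert space, the target in \textup{(i)} can be taken to be $\ell_2$.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, (ii)$\Rightarrow$(iii) is Theorem~\ref{main}, and (iv)$\Rightarrow$(v) follows from Theorem~\ref{AC}. Let $E=\bigcup_jE_j$ with $E_j$ of width zero. Theorem~\ref{bidual}, or Theorem~\ref{hilbert} in the Hilbert case, gives $1$-Lipschitz maps $f_j:X\to Y_j$ with $f_j(0)=0$ which are G\^ateaux differentiable at no point of $E_j$. The mapping $(2^{-j}f_j)_j$ into the $\ell_2$-sum of the spaces $Y_j$ proves (i).
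\end{proof}

\end{document}
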